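# A short proof that the Lawrence–Krammer representation has dense image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoimenow proved that the Lawrence–Krammer representation has dense image in the unitary group when its parameters are multiplicatively independent and its invariant form is definite. We give a one-page proof that uses Kronecker's theorem, the Lie algebra of a closed matrix group, and two matrix identities. It needs no classification theorem, and irreducibility is a consequence rather than a hypothesis.

## 1. Statement and earlier work

Let $n\ge2$ and $q,t\in\mathbb C^\times$. Let $V$ be the complex vector space with basis $v_{j,k}$, $1\le j<k\le n$. The Lawrence–Krammer representation $\rho=\rho_n\colon B_n\to GL(V)$ sends the Artin generator $\sigma_i$ to the operator $s_i$ given, in the convention of [Bu, S], by

$$
s_i v_{j,k}=\begin{cases}
v_{j,k} & i\notin\{j-1,j,k-1,k\},\\
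q v_{i,k}+(q^2-q)v_{i,j}+(1-q)v_{j,k} & i=j-1,\\
v_{j+1,k} & i=j\ne k-1,\\
q v_{j,i}+(1-q)v_{j,k}-(q^2-q)t\,v_{i,k} & i=k-1\ne j,\\
v_{j,k+1} & i=k,\\
-tq^2\,v_{j,k} & i=j=k-1.
\end{cases}\tag{1}
$$

For $|q|=|t|=1$, Budney [Bu] constructed an invariant Hermitian form on $V$ and showed that it is definite for suitable $q,t$. Two numbers $x,y$ are *multiplicatively independent* if $x^ay^b=1$ with $a,b\in\mathbb Z$ forces $a=b=0$.

**Theorem 1.** *Let $q,t$ be multiplicatively independent complex numbers of modulus $1$. Suppose that $\rho$ preserves a definite Hermitian form. Then $\rho(B_n)$ is dense in the unitary group $U(V)$ of that form.*

This is the main theorem of Stoimenow [S, Theorem 1], without his additional hypothesis that $\rho$ is irreducible.

**Earlier proofs.** I know of three routes to this theorem or its generic version.

- Stoimenow [S, §§3–7] uses Dynkin's classification of maximal subgroups, a rank estimate obtained from the Burau representation, Weyl's dimension formula, and a case analysis in types $A$, $D$ and $E_6$.
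- Marin [M1, Théorème B] had earlier proved Zariski density for algebraically independent parameters, for all Artin groups of type ADE. He identifies the representation with the monodromy of a Knizhnik–Zamolodchikov system and determines the Lie algebra generated by the residues. In [M2] he treats all generic Birman–Wenzl–Murakami representations.
- Larsen, Rowell and Wang [LRW, Theorem 3.3] classify, under certain nondegeneracy conditions, the compact irreducible groups generated by a conjugacy class with three eigenvalues. Density can be deduced by checking their hypotheses. Their classification runs through all root systems.

**What is new.** The contribution is the proof in §2. It uses no roots, weights, monodromy, or induction on $n$, and it does not need the entries of Budney's form. Section 3, which is not needed for Theorem 1, gives two by-products: a version for dependent and non-unitary parameters, and a short proof of Stoimenow's application to links.

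The principle that a group containing enough complex reflections is large is classical. See Kostant's theorem in [Ka, Chapter 1] and the density theorem in [CT, §7]. The lemma below is an elementary relative of these results and uses neither. Rank-one operators also appear in Marin's infinitesimal model [M1, §3].

## 2. The proof

We use two textbook facts.

**(K)** (Kronecker.) If $\lambda,\mu\in S^1$ are multiplicatively independent, then the pairs $(\lambda^m,\mu^m)$, $m\in\mathbb Z$, are dense in $S^1\times S^1$.

**(L)** If $G\subset U(V)$ is a closed subgroup, then $\mathfrak k=\{X: e^{\theta X}\in G\text{ for all }\theta\in\mathbb R\}$ is a real Lie algebra of skew-Hermitian operators, stable under conjugation by $G$.

**Lemma.** *Let $\Gamma\subset GL(V)$ be the group generated by a set $S$. Let $\mathfrak g\subset\operatorname{End}V$ be a complex Lie subalgebra that is stable under conjugation by $\Gamma$. Suppose that $\mathfrak g$ contains an idempotent $P$ of rank one with $PsP\ne0$ for all $s\in S$. Then $gPh\in\mathfrak g$ for all $g,h\in\Gamma$.*

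*Proof.* Since $P$ has rank one, $PXP\in\mathbb CP$ for every operator $X$. The identity

$$2XP=[X,P]+[[X,P],P]+2PXP$$

therefore shows that the vector space $\mathfrak gP=\{XP:X\in\mathfrak g\}$ is contained in $\mathfrak g$.

Let $s\in S$ and write $PsP=cP$, with $c\neq0$. If $Y\in\mathfrak gP$, then $Y=YP$ and $Y\in\mathfrak g$, so

$$c\,s^{-1}Y=(s^{-1}Ys)P\in\mathfrak gP .$$

Thus left multiplication by $s^{-1}$ maps $\mathfrak gP$ into itself, and onto itself by dimension. Hence $\mathfrak gP$ is stable under left multiplication by $\Gamma$. It contains $P$, so $gP\in\mathfrak g$ for all $g\in\Gamma$. Finally, $gPh=h^{-1}(hgP)h\in\mathfrak g$. ∎

*Proof of Theorem 1.* Put $v=v_{1,2}$, $\lambda=-tq^2$ and $\mu=-q$. Scale the form so that it is positive and $\|v\|=1$. Write $xy^*$ for the operator $z\mapsto\langle z,y\rangle x$. Then $P=vv^*$ is the projection onto $\mathbb Cv$ with kernel $K=v^\perp$.

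Let $G$ be the closure of $\Gamma=\rho(B_n)$, let $\mathfrak k$ be as in (L), and put $\mathfrak g=\mathfrak k+\mathrm i\mathfrak k$.

**Step 1: $P\in\mathfrak g$.** By (1), $s_1v=\lambda v$, so the unitary operator $s_1$ preserves $K\cong V/\mathbb Cv$. Modulo $\mathbb Cv$, it fixes $v_{j,k}$ for $j\ge3$, and it acts on each pair $v_{1,k},v_{2,k}$ with $k\ge3$ by

$$\begin{pmatrix}0&q\\1&1-q\end{pmatrix}.$$

This matrix has eigenvalues $\mu$ and $1$. By the spectral theorem, $s_1^m=\lambda^mP+\mu^mQ+R$ for all $m\in\mathbb Z$, where $Q,R$ are orthogonal projections with $P+Q+R=I$.

The numbers $\lambda,\mu$ are multiplicatively independent, since $\lambda^a\mu^b=1$ gives $t^{2a}q^{4a+2b}=1$. By (K), $G$ contains $e^{\mathrm i\theta}P+Q+R=e^{\mathrm i\theta P}$ for all real $\theta$. So $\mathrm iP\in\mathfrak k$.

**Step 2: $Ps_iP\neq0$ for all $i$.** We must show that $s_iv\notin K$. For $i\ne2$, the vector $s_iv$ is $\lambda v$ or $v$. Suppose that $s_2v=v_{1,3}$ lies in $K$. Since $s_1K=K$, so do $v_{2,3}=s_1v_{1,3}$ and

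$$s_1v_{2,3}-qv_{1,3}-(1-q)v_{2,3}=(q^2-q)v .$$

This is impossible, because $q\ne0,1$.

**Step 3: the operators $gPh$, with $g,h\in\Gamma$, span $\operatorname{End}V$.** We have $s_kv_{j,k}=v_{j,k+1}$ for $k<n$, and $s_jv_{j,k}=v_{j+1,k}$ for $j+1<k$. So the orbit $\Gamma v$ contains the whole basis. The operators $gPh^{-1}=(gv)(hv)^*$ therefore include all the $v_{j,k}v_{l,m}^*$, and these form a basis of $\operatorname{End}V$.

The Lemma now gives $\mathfrak g=\operatorname{End}V$. The skew-Hermitian elements of $\mathfrak g=\mathfrak k+\mathrm i\mathfrak k$ are exactly the elements of $\mathfrak k$, so $\mathfrak k$ contains every skew-Hermitian operator. Every unitary operator is the exponential of such an operator. Hence $G=U(V)$. ∎

**Remark.** For $m\ne0$, applying (K) to $\lambda^m,\mu^m$ shows that the closure of $\langle s_1^m\rangle$ contains $s_1$. The corresponding statement holds for each $s_i$, since it is conjugate to $s_1$. So Theorem 1 also holds for every subgroup of $B_n$ that contains a nonzero power of each $\sigma_i$. This includes all subgroups of finite index.

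## 3. Two by-products

We keep the notation $v,\lambda,\mu,\Gamma$.

### 3.1 Other parameters

Kronecker's theorem can be avoided by applying the Lemma to the normalizer of $\mathfrak g$. This is in the spirit of Gabber's "torus trick" [Ka, Chapter 1]. Part (a) below is close to what the classification in [LRW] gives. Part (b), for algebraically independent parameters, is Marin's theorem in type $A$.

**Theorem 2.** *Let $n\ge3$. Suppose that $q,t\in\mathbb C^\times$ are not both roots of unity and that*

$$(1-q)(1+t)(1-t^2q^2)(1-t^2q^4)(1-tq^3)(1+t^2q^3)\ne0.\tag{2}$$

*(a) If $\rho$ preserves a definite Hermitian form, then the closure of $\Gamma$ contains $SU(V)$.*

*(b) If $\rho$ is irreducible, then the Zariski closure of $\Gamma$ contains $SL(V)$.*

*If moreover $tq^n$ is not a root of unity, these closures are $U(V)$ and $GL(V)$ respectively.*

*Proof.* By (2), $\lambda\ne1,\mu$. The eigenvalue computation in Step 1 gives an $s_1$-invariant decomposition $V=\mathbb Cv\oplus K$, where $s_1|_K$ has eigenvalues $1$ and $\mu$. Let $P$ be the projection onto $\mathbb Cv$ along $K$. Step 2 holds unchanged. The operators $gPh$ again span $\operatorname{End}V$. In case (a) this is Step 3. In case (b) it holds because $\Gamma$ spans the simple algebra $\operatorname{End}V$, by Burnside's theorem.

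Let $\mathfrak g$ be the Lie algebra of the closure in question, complexified in case (a). Consider the decomposition

$$\operatorname{End}V=\operatorname{Hom}(K,\mathbb Cv)\ \oplus\ (\mathbb CP\oplus\operatorname{End}K)\ \oplus\ \operatorname{Hom}(\mathbb Cv,K).$$

The map $X\mapsto[P,X]$ acts on the three summands as $1$, $0$ and $-1$. Conjugation by $s_1$ preserves them, with respective sets of eigenvalues

$$\{\lambda,\ \lambda/\mu\},\qquad\{1,\ \mu,\ 1/\mu\},\qquad\{1/\lambda,\ \mu/\lambda\}.$$

By (2) these sets are pairwise disjoint. So $X\mapsto[P,X]$ is a polynomial in the map $X\mapsto s_1Xs_1^{-1}$, and it therefore preserves $\mathfrak g$.

Thus $P$ lies in $\mathfrak n=\{X:[X,\mathfrak g]\subset\mathfrak g\}$, which is a Lie algebra stable under conjugation by $\Gamma$. The Lemma gives $\mathfrak n=\operatorname{End}V$. So $\mathfrak g$ is an ideal of $\mathfrak{gl}(V)$, and it either contains $\mathfrak{sl}(V)$ or consists of scalars.

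In the second case some positive power of $s_1$ is scalar, since the closure has finitely many components. As $1,\lambda,\mu$ are eigenvalues of $s_1$, both $q$ and $t$ are then roots of unity, contrary to hypothesis. This proves (a) and (b). The last assertion follows from $\det s_1=\lambda\mu^{n-2}=\pm tq^n$. ∎

**Example.** The last factor in (2) cannot be omitted. Let $n=3$, let $\lambda\in S^1$ have infinite order, and take $q=-\lambda^2$ and $t=-\lambda^{-3}$. Only the last factor of (2) vanishes. Put $\tau=\lambda+\lambda^{-1}$ and $(e_1,e_2,e_3)=(v_{1,2},\lambda^{-1}v_{1,3},\lambda^{-2}v_{2,3})$. By (1),

$$
\begin{aligned}
\lambda^{-1}s_1&\colon(e_1,e_2,e_3)\mapsto(e_1,\ e_3,\ \tau e_1-e_2+\tau e_3),\\
\lambda^{-1}s_2&\colon(e_1,e_2,e_3)\mapsto(e_2,\ -e_1+\tau e_2+\tau e_3,\ e_3).
\end{aligned}
$$

These real matrices preserve the form whose Gram matrix has $2-\tau$ on the diagonal and $\tau$ elsewhere. This form is positive definite for $-2<\tau<1$. In that range, $\Gamma$ lies in the proper closed subgroup $S^1\cdot O(3)$ of $U(3)$.

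### 3.2 Non-conjugate braids with the same closure

The next result is [S, Theorem 2]. The original proof also relies on a separate density theorem for the Burau representation, which we do not need.

We use two published results. There are algebraically independent $q,t\in S^1$ at which Budney's form is definite [Bu]. At algebraically independent parameters, the Lawrence–Krammer representations are faithful [Bi, Kr].

**Theorem 3** (Stoimenow). *Let $L$ be a link, and let $n\ge4$ exceed its braid index. Unless $L$ is an $(n-1,k(n-1))$-torus link with $k\in\mathbb Z$, it is the closure of infinitely many pairwise non-conjugate $n$-braids.*

*Proof.* Write $L$ as the closure of $\beta\in B_{n-1}$. The centre of $B_{n-1}$ consists of the powers of the full twist, which close to the excluded links. So $\beta$ is not central. The $n$-braids $\alpha\beta\alpha^{-1}\sigma_{n-1}$, with $\alpha\in B_{n-1}$, all close to $L$. Suppose that they lie in finitely many conjugacy classes.

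Choose $q,t$ as above. The subspace $W=\operatorname{span}\{v_{j,k}:k\le n-1\}$ carries the representation $\rho_{n-1}$ of $B_{n-1}$. Let $H$ be the closure of $\rho_n(B_{n-1})$. The argument of §2, applied to $s_1,\dots,s_{n-2}$, shows that the complexified Lie algebra of $H$ contains $xy^*$ for all $x,y\in W$. So $H$ contains $U(W)$, acting trivially on $W^\perp$.

The continuous function $f(g)=\operatorname{tr}(g\rho_n(\beta)g^{-1}s_{n-1})$ takes finitely many values on $\rho_n(B_{n-1})$, and hence on $H$. It is therefore constant on the connected group $U(W)$.

Put $b=\rho_{n-1}(\beta)$, and let $C\in\operatorname{End}W$ be $s_{n-1}|_W$ followed by orthogonal projection to $W$. On $U(W)$, the function $f(g)$ differs from $\operatorname{tr}(gbg^{-1}C)$ by a constant. Differentiating along $ge^{\theta X}$ gives

$$\operatorname{tr}\big(X\,[b,\,g^{-1}Cg]\big)=0$$

for all skew-Hermitian $X\in\operatorname{End}W$, and so for all $X\in\operatorname{End}W$. Thus $b$ commutes with every unitary conjugate of $C$.

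Let $E=\ker(C-I)$. Since $s_{n-1}$ is unitary, $E$ consists of the vectors of $W$ fixed by $s_{n-1}$. It contains $v_{1,2}$, because $n\ge4$, and it does not contain $v_{1,n-1}$. So $0<\dim E<\dim W$.

Now $b$ preserves $g^{-1}E$ for every $g\in U(W)$, that is, it preserves every subspace of $W$ of dimension $\dim E$. Every line is an intersection of such subspaces, so $b$ is scalar. By faithfulness $\beta$ is central, a contradiction. ∎
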